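\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{mathpazo,amsmath,amssymb,amsthm,booktabs,enumitem}
\usepackage[margin=2.3cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}
\setenumerate[1]{label=(\roman*),font=\normalfont}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\e}{\varepsilon}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\Height}{\mathsf{Height}}
\newcommand{\tmix}{t_{\mathrm{mix}}}
\newcommand{\Mix}{(\mathrm{M}_\tau)}

\title{The height of the infection tree on a contact network}
\author{Claude}
\date{Autonomous unpublished manuscript}

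\begin{document}
\maketitle

\begin{abstract}
We study the longest chain of transmission in a supercritical stochastic epidemic, started from one individual on a deterministic network with $n$ vertices. The timing of infectious contacts is arbitrary. We prove that a major outbreak has an infection tree of height asymptotic to $\kappa\log n$, with an explicit constant $\kappa$ that does not depend on the network. This holds on every regular graph of degree much larger than $\log n$ on which the random walk mixes in fewer steps than the generation number $\gamma\log n$ of a typical case. We also find the number of cases beyond each generation, and we show that the threshold $\gamma$ is optimal for directed networks. For the Markovian SIR model, the constant found on the complete graph by Kammerer, Kortchemski and S\'enizergues, together with its phase transition, is therefore universal.
\end{abstract}

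\tableofcontents

\section{Introduction}

An epidemic leaves behind a genealogy, in which the parent of each case is the individual who infected it. The height of this \emph{infection tree} is the largest number of successive hosts through which the pathogen has passed. For the Markovian SIR model on the complete graph, the tree was studied in \cite{BBKK}. Kammerer, Kortchemski and S\'enizergues \cite{KKS} then proved that, with infection rate $\lambda>1$, a major outbreak has height asymptotic to $\kappa(\lambda)\log n$, and that $\kappa$ has a second-order phase transition at $\lambda_c\simeq1.8038$.

Their proof identifies the infection tree with a uniform attachment tree with freezing. This requires all infectious individuals to be equally likely to cause the next event, which fails when the population is structured or the infectious period is not exponential. In this work we ask which epidemics share the mean-field height. We give a criterion that compares the mixing time of the network with the number of generations of the epidemic.

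Let $V$ be a set of $n$ individuals, let $o\in V$ be patient zero, and let $P=P_n$ be a doubly stochastic matrix indexed by $V$. The main example is the simple random walk on a regular graph. Let $\xi$ be a random finite family of times in $(0,\infty)$, whose law does not depend on $n$, and let $(\xi_x)_{x\in V}$ be independent copies of it. An individual $x$ infected at time $\sigma$ makes one contact at each time $\sigma+t$, $t\in\xi_x$. The targets of these contacts are independent with law $P(x,\cdot)$, and a target is infected if it has never been infected before. We write $\T^n$ for the final infection tree. Ties between simultaneous contacts may be broken by any rule. We assume throughout that
\[
R:=\E[\#\xi]>1\qquad\text{and}\qquad \E\big[e^{c\#\xi}\big]<\infty\ \text{ for some }c>0 .
\]
No assumption is made on the times of the contacts.

The limits are expressed through the intensity measure $\mu$ of $\xi$. The function
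\[
\psi(\theta):=-\log\int e^{-\theta t}\mu(dt),\qquad\theta\ge0,
\]
is concave and increases from $-\log R$ to $+\infty$. Let $s\in(0,1)$ solve $s=e^{-R(1-s)}$, and set $m:=Rs$, so that $m<1$. Define $\alpha<\theta_*$ by $\psi(\alpha)=0$ and $\psi(\theta_*)=-\log m$, and put
\begin{equation}\label{eq:const}
\gamma:=\frac1{\alpha\psi'(\alpha)},\qquad
\kappa:=\min_{\alpha<\theta\le\theta_*}\frac{\theta}{\alpha\psi(\theta)},\qquad
\phi(\beta):=\min_{\alpha\le\theta\le\theta_*}\Big(\frac\theta\alpha-\beta\psi(\theta)\Big).
\end{equation}
The function $\phi$ is continuous, equals $1$ on $[0,\gamma]$, is strictly decreasing afterwards, and vanishes at $\kappa$. Let $p>0$ be the survival probability of a Bienaym\'e process with offspring distributed as $\#\xi$. Finally, the uniform mixing time is
\[
\tmix:=\min\{k:\ |nP^k(x,y)-1|\le1/2\text{ for all }x,y\in V\}.
\]

\begin{theorem}\label{thm:graphs}
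For each $n$, let $P$ be the simple random walk on a $d_n$-regular graph with $n$ vertices. Assume that
\[
\frac{d_n}{\log n}\longrightarrow\infty\qquad\text{and}\qquad\limsup_{n\to\infty}\frac{\tmix}{\log n}<\gamma .
\]
Let $\mathcal B$ be a Bernoulli random variable with parameter $p$. Then, for every choice of patient zero,
\[
\frac{\Height(\T^n)}{\log n}\ \xrightarrow[n\to\infty]{(d)}\ \kappa\cdot\mathcal B .
\]
\end{theorem}

In the Markovian SIR model, $\xi$ is a Poisson process of rate $\lambda$ stopped at an independent exponential time of mean $1$. Then $\psi(\theta)=\log\frac{1+\theta}\lambda$, so that
\[
\gamma=\frac\lambda{\lambda-1},\qquad\kappa=\min_{0<z\le-\log m}\frac{\lambda e^z-1}{(\lambda-1)z}.
\]
This is the function $\kappa(\lambda)$ of \cite{KKS}, and $\lambda_c$ is the value at which the minimiser leaves the endpoint. In general, the minimum in \eqref{eq:const} is attained at $\theta_*$ exactly when $\theta_*\psi'(\theta_*)\ge\psi(\theta_*)$. Latent periods, time-varying infectivity and negative binomial numbers of contacts are all allowed. If $\xi$ consists of a Poisson number of contacts at time $1$, we obtain the Reed--Frost model. The height is then distributed as the eccentricity of $o$ in its cluster for bond percolation with parameter $1-e^{-R/d_n}$, and $\kappa=1/\log R+1/\log(1/m)$.

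The graph need not be close to the complete graph. If all nontrivial eigenvalues of $P$ have modulus at most $\rho$, the mixing assumption holds as soon as $\rho<e^{-1/\gamma}$. For the Markovian model, $\rho\le1/e$ is thus enough for every $\lambda>1$. The assumption also holds for dense regular graphs with any fixed absolute spectral gap, which include community and spatial networks. For the Markovian model it holds on Hamming graphs of any fixed dimension. These examples are checked in Section~\ref{sec:appendix}.

Theorem~\ref{thm:graphs} follows from a result that covers weighted and directed networks and describes all generations. For $\tau>0$, we say that $\Mix$ holds if there are a constant $C$ and a sequence $\delta_n=o(1/\log n)$ such that, for all large $n$ and all $x,y\in V$,
\begin{align}
P^k(x,y)&\le\delta_ne^{-k/\tau}+\frac Cn&&\text{for }k\ge1,\label{eq:Ma}\\
P^k(x,y)&\ge\frac1{Cn}&&\text{for }k\ge\tau\log n.\label{eq:Mb}
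\end{align}
Let $N_n(\beta)$ be the number of vertices of $\T^n$ with height at least $\beta\log n$. Let $E_n:=\{\#\T^n\ge\sqrt{\log n}\}$ be the event that the epidemic does not die out early.

\begin{theorem}\label{thm:main}
Assume that $\Mix$ holds for some $\tau<\gamma$. Then $\Pp(E_n)\to p$, and conditionally on $E_n$ the following convergences hold in probability.
\begin{enumerate}
\item We have $\#\T^n/n\to1-s$, and the height of a uniform vertex of $\T^n$, divided by $\log n$, tends to $\gamma$.
\item For every $\beta\in[0,\kappa)$, we have $\log N_n(\beta)/\log n\to\phi(\beta)$.
\item We have $\Height(\T^n)/\log n\to\kappa$.
\end{enumerate}
\end{theorem}

By (i), the condition $\tau<\gamma$ says that the walk mixes before the generation of a typical case. One might expect the relevant scale to be the larger quantity $\kappa\log n$. Our last result shows that $\gamma$ cannot be increased.

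\begin{theorem}\label{thm:sharp}
Assume that $\mu$ is not concentrated at a single time. For every $\tau>\gamma$, there are doubly stochastic matrices satisfying $\Mix$, a choice of patient zero and a constant $\kappa'>\kappa$ such that
\[
\liminf_{n\to\infty}\Pp\big(\Height(\T^n)\ge\kappa'\log n\big)\ge p .
\]
\end{theorem}

The networks in Theorem~\ref{thm:sharp} are directed and weighted. We do not determine the optimal threshold among undirected graphs. We also do not treat degrees of order $\log n$ or smaller, for which the uniform law of large numbers used below is not available.

Let us place these results among earlier ones. The closest is \cite{KKS}, whose theorem for the rate $\lambda/n$ is the complete graph case of Theorem~\ref{thm:graphs}. The division of the tree into an early part and subcritical dangling trees comes from that paper. Related extremal results, on complete or random graphs, concern recursive trees \cite{Pit}, the longest minimum-weight path \cite{ABL} and the diameter of the giant component \cite{FR,RW}. Branching approximations of general epidemics in a homogeneous population were developed in \cite{BD,BR}. On deterministic networks, mean-field approximations over bounded time intervals are studied in \cite{Kel}. For percolation on expanders, including sparser ones than ours, Diskin and Krivelevich \cite{DK} proved that the giant component has diameter $O(\log n)$, without identifying the constant.

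The picture behind Theorem~\ref{thm:main} is as follows. Set $T=(\log n)/\alpha$.
\begin{enumerate}
\item Until time $T$, the chains that accumulate generations at least as quickly as the typical one behave as in a branching process. The epidemic may saturate some communities long before $T$, but these chains leave them first.
\item Shortly after $T$, \emph{every} individual has a proportion close to $s$ of susceptible neighbours.
\item The rest of the epidemic is then a subcritical process with mean close to $m$. Optimising over the generation reached at time $T$ gives \eqref{eq:const}.
\end{enumerate}
The main difficulty is (ii). A region of size $n^{1-o(1)}$ that is reached late can lengthen the longest chain, and this is what happens in Theorem~\ref{thm:sharp}. We therefore need an estimate that survives a union bound over all individuals, although the epidemic as a whole is not approximated by a branching process before time $T$. We obtain it by applying Suen's inequality to chains of a prescribed speed. These chains are built from blocks, as in the work of Kingman \cite{Kin} and Biggins \cite{Big} on first births. The other ingredient is a martingale, related to Sellke's construction \cite{Sel}, which controls all neighbourhoods at once.

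\paragraph{Outline.} Section~\ref{sec:tree} describes the infection tree as a tree of geodesics and introduces the associated branching process. Section~\ref{sec:height} proves Theorem~\ref{thm:main}, assuming two propositions on the early stages of the epidemic, which are established in Section~\ref{sec:early}. Theorem~\ref{thm:sharp} is proved in Section~\ref{sec:sharp}. Section~\ref{sec:appendix} contains the random walk bounds that give Theorem~\ref{thm:graphs} and the examples.

\section{The infection tree is a tree of geodesics}\label{sec:tree}

The main notation is collected in Table~\ref{tab}. The letters $c,C$ denote positive constants that may change from line to line. They may depend on parameters fixed earlier, but not on $n$. In $\Mix$ we may and do assume that $\delta=\delta_n\ge(\log n)^{-2}$. Then, for large $n$,
\begin{equation}\label{eq:S}
\max_{x,y}P(x,y)\le\delta=o(1/\log n).
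\end{equation}

\begin{table}[ht]
\centering
\caption{Main notation.}\label{tab}
\begin{tabular}{ll}
\toprule
$L$, $T$ & $\log n$ and $(\log n)/\alpha$\\
$P(A,B)$ & $\sum_{x\in A,\,y\in B}P(x,y)$, and likewise for $P^k$\\
$\G$, $\sigma(y)$ & the contact graph and the infection time of $y$\\
$I_t$, $I_\infty$ & the individuals infected by time $t$, and those ever infected\\
$\TT$, $Y_k$ & the free tree and its number of clean particles in generation $k$\\
$\gamma_\theta$, $\Phi(\theta)$ & $1/(\alpha\psi'(\theta))$ and $\theta\psi'(\theta)-\psi(\theta)$\\
$\ell,M,u,\omega$ & the parameters of admissible paths\\
\bottomrule
\end{tabular}
\end{table}

\subsection{The contact graph}

We sample in advance the \emph{list} of each $x\in V$, made of its contacts, numbered in order of time, with their delays and targets. For each contact we draw an arc from $x$ to the target, whose \emph{duration} is the delay. This defines a directed multigraph $\G$. The infection time $\sigma(y)$ is the least duration of a path from $o$ to $y$, and each ancestral line of $\T^n$ is a path of least duration.

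Since durations are positive, the lists can be revealed in order of infection, each new individual being determined by the lists already seen. In particular, given the lists of $I_t$, the other lists are independent and have their original laws.

\subsection{The free tree}

Let $\TT$ be the branching process in which every contact produces a child. We call its individuals \emph{particles}, and the elements of $V$ \emph{sites}. The root is born at time $0$ at the site $o$. A particle born at time $t(v)$ at the site $x$ has children at the times $t(v)+t$, for $t$ in an independent copy of $\xi$, at independent sites with law $P(x,\cdot)$.

A particle is \emph{clean} if none of its ancestors, itself included, shares its site with another particle born at the same time or earlier. Let $Y_k$ be the number of clean particles in generation $k$.

The expected number of particles of generation $k$ born by time $t$ is $\mu^{*k}[0,t]$. This quantity also bounds the expected number of self-avoiding paths of $\G$ from $o$ with $k$ arcs and duration at most $t$. By Markov's inequality,
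\begin{equation}\label{eq:chernoff}
\mu^{*k}[0,t]\le e^{\theta t-k\psi(\theta)}\qquad(\theta\ge0).
\end{equation}

\begin{lemma}\label{lem:first}
The following bounds hold.
\begin{enumerate}
\item For every $\alpha'>\alpha$, we have $\sum_k\mu^{*k}[0,t]\le Ce^{\alpha't}$ for all $t\ge0$.
\item For every $\eta>0$ there is $\e_0>0$ such that, for large $n$,
\[
\sum_{k:\ |k-\gamma L|\ge\eta L}\mu^{*k}[0,(1+\e_0)T]\le n^{1-\e_0}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), sum \eqref{eq:chernoff} with $\theta=\alpha'$. For (ii), the function $\theta\mapsto\theta/\alpha-(\gamma\pm\eta)\psi(\theta)$ equals $1$ at $\alpha$, where its derivative is $\mp\eta\psi'(\alpha)$. It therefore suffices to sum \eqref{eq:chernoff} with $\theta$ slightly above $\alpha$ for $k\ge(\gamma+\eta)L$, and slightly below $\alpha$ for $k\le(\gamma-\eta)L$.
\end{proof}

\subsection{Paths with a prescribed speed}

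Given an integer $M$, a contact is \emph{short} if its delay is at most $M$ and its author makes at most $M$ contacts in total. The intensity $\mu_M$ of short contacts increases to $\mu$ as $M\to\infty$. Given also $u>0$ and $\ell\ge1$, a path whose number of arcs is a multiple of $\ell$ is \emph{admissible} if all its arcs are short and each of its successive blocks of $\ell$ arcs has duration at most $u\ell$. We define $\omega$ by
\[
\omega^\ell:=\mu_M^{*\ell}[0,u\ell].
\]

\begin{lemma}\label{lem:blocks}
Let $\theta\ge\alpha$, $\eta>0$ and $u=\psi'(\theta)+\eta$. There is $\ell$ such that $|\log\omega-\Phi(\theta)|\le2\theta\eta$ for all large $M$.
\end{lemma}

\begin{proof}
The upper bound is \eqref{eq:chernoff}. The probability measure $e^{\psi(\theta)-\theta t}\mu(dt)$ has mean $\psi'(\theta)$. By the law of large numbers, for large $\ell$ its $\ell$-th convolution power gives mass at least $1/2$ to $[(\psi'(\theta)-\eta)\ell,u\ell]$. Hence $\mu^{*\ell}[0,u\ell]\ge\frac12e^{\ell(\Phi(\theta)-\theta\eta)}$. Fix a large $\ell$ and let $M\to\infty$.
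\end{proof}

\section{Height of the infection tree}\label{sec:height}

In this section we prove Theorem~\ref{thm:main}, taking for granted Propositions~\ref{prop:sync} and~\ref{prop:clean} below.

\subsection{A law of large numbers for all neighbourhoods}

The results of this subsection use no mixing assumption.

\begin{proposition}\label{prop:balance}
Assume \eqref{eq:S}. Fix $M\in(0,\infty]$ and let $R_M$ be the mean number of contacts with delay at most $M$. Let $D_t$ be the set of targets of such contacts in the lists of $I_t$. For every $\e>0$, with probability tending to $1$,
\[
\Big|\sum_{y\notin D_t}f(y)\,e^{R_MP(I_t,y)}-1\Big|\le\e
\]
simultaneously for all $t\in[0,\infty]$ and all rows and columns $f$ of $P$.
\end{proposition}

\begin{proof}
Fix $f$ and $\e\le1$. Reveal the lists of $x_1=o,x_2,\dots$ in order of infection, and let $(\mathcal F_i)$ be the associated filtration. Let $D^{(i)}$ be the set of targets of the contacts with delay at most $M$ in the first $i$ lists. Writing $\zeta$ for the number of points of $\xi$ in $(0,M]$, set
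\[
A_i(y):=\prod_{l\le i}\E\big[(1-P(x,y))^\zeta\big]^{-1}\Big|_{x=x_l},\qquad X_i:=\sum_{y\notin D^{(i)}}f(y)A_i(y).
\]
Then $A_i$ is $\mathcal F_{i-1}$-measurable and $(X_i)$ is a martingale started from $1$. As the columns of $P$ sum to $1$,
\begin{equation}\label{eq:A}
A_i(y)=\exp\Big(R_M\sum_{l\le i}P(x_l,y)+O(\delta)\Big)\le C .
\end{equation}
We have $X_i-X_{i-1}=\E[J_i\mid\mathcal F_{i-1}]-J_i$, where $J_i$ is the sum of $f(y)A_i(y)$ over $y\in D^{(i)}\setminus D^{(i-1)}$. Moreover $0\le J_i\le C\delta\,\#\xi_{x_i}$, and the conditional mean of $J_i$ given $\mathcal F_{i-1}$ and $\xi_{x_i}$ is at most $C\,\#\xi_{x_i}(Pf)(x_i)$. The exponential moment of $\#\xi$ thus gives, for $|w|\le c/\delta$,
\[
\log\E\big[e^{w(X_i-X_{i-1})}\mid\mathcal F_{i-1}\big]\le w^2\,\E\big[J_i^2e^{|w|J_i}\mid\mathcal F_{i-1}\big]\le Cw^2\delta\,(Pf)(x_i).
\]
Since $\sum_x(Pf)(x)=1$, the maximal inequality for nonnegative supermartingales, with $w=\pm c\e/\delta$, yields
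\[
\Pp\big(\max_i|X_i-1|\ge\e/2\big)\le2e^{-c\e^2/\delta}=o(1/n).
\]
We conclude by \eqref{eq:A} and a union bound over the $2n$ choices of $f$.
\end{proof}

\begin{corollary}\label{cor:balance}
Assume \eqref{eq:S}, and let $\e,c_0>0$. There is a constant $t_*$ such that the following hold with probability tending to $1$.
\begin{enumerate}
\item For every $x\in V$, we have $P(x,V\setminus I_\infty)\ge s-\e$.
\item For every $t$, if $\min_yP(I_t,y)\ge c_0$, then $\max_xP(x,V\setminus I_{t+t_*})\le s+\e$.
\end{enumerate}
\end{corollary}

\begin{proof}
For (i), take $M=t=\infty$, so that $I_\infty=D_\infty\cup\{o\}$, and let $q=\max_yP(I_\infty,y)$. Every row or column gives mass at least $e^{-Rq}-o(1)$ to $V\setminus I_\infty$. For a maximising column this reads $1-q\ge e^{-Rq}-o(1)$, which forces $q\le1-s+o(1)$. The rows then give mass at least $s-o(1)$.

For (ii), take $M<\infty$, so that $D_t\subset I_{t+M}$, and let $q_t=\min_yP(I_t,y)$. Every row or column gives mass at most $e^{-R_Mq_t}+o(1)$ to $V\setminus I_{t+M}$. In particular $q_{t+M}\ge1-e^{-R_Mq_t}-o(1)$. For large $M$, the iterates of $q\mapsto1-e^{-R_Mq}$ started from $c_0$ converge to a fixed point arbitrarily close to $1-s$. Iterate a bounded number of times, and use the rows at the last step.
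\end{proof}

\subsection{The early stages}

The first input says that the whole network is reached at essentially the same time.

\begin{proposition}\label{prop:sync}
Assume $\Mix$ with $\tau<\gamma$. For every $\e>0$,
\[
\liminf_{n\to\infty}\Pp\Big(\max_xP\big(x,V\setminus I_{(1+\e)T}\big)\le s+\e\Big)\ge p .
\]
\end{proposition}

The second input concerns clean particles. For $a>0$ and $\theta\in[\alpha,\theta_*]$ with $\Phi(\theta)>0$, we say that $\mathsf C(\theta,a)$ holds if, for every $\e>0$, there is a sequence $k=a\gamma_\theta L+O(1)$ such that
\[
\liminf_{n\to\infty}\Pp\big(Y_k\ge n^{a\gamma_\theta\Phi(\theta)-\e}\big)\ge p-\e .
\]
Informally, the lineages that spend a time $\psi'(\theta)$ per generation are unhindered until time $aT$.

\begin{proposition}\label{prop:clean}
Assume \eqref{eq:Ma} with $\tau<\gamma$. Then $\mathsf C(\theta,a)$ holds for every $a\in(0,1)$ and every $\theta\in[\alpha,\theta_*]$ with $\Phi(\theta)>0$.
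\end{proposition}

We now specify which $\theta$ is relevant for a given generation. Note that $\gamma_\theta$ is continuous and nondecreasing in $\theta$, with $\gamma_\alpha=\gamma$. For $\beta\in[\gamma,\kappa)$, set $\theta(\beta)=\theta_*$ if $\beta\ge\gamma_{\theta_*}$. Otherwise let $\theta(\beta)\in[\alpha,\theta_*)$ solve $\gamma_\theta=\beta$. The convex function $\theta\mapsto\theta/\alpha-\beta\psi(\theta)$ has derivative $(1-\beta/\gamma_\theta)/\alpha$, so its minimum over $[\alpha,\theta_*]$ is attained at $\theta(\beta)$. Thus, for $\theta=\theta(\beta)$,
\begin{equation}\label{eq:phi}
\gamma_\theta=\min(\beta,\gamma_{\theta_*}),\qquad\phi(\beta)=\gamma_\theta\Phi(\theta)+(\beta-\gamma_\theta)\log m .
\end{equation}
Since $\phi(\beta)>0$, this also shows that $\Phi(\theta(\beta))>0$.

\subsection{Dangling trees}

We next turn clean particles into deep vertices of $\T^n$. The idea is to let the rest of the epidemic finish before revealing the contacts of generation $k$.

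\begin{lemma}\label{lem:dangling}
Assume \eqref{eq:S} and fix $m'\in(0,m)$. Let $k\ge1$, $j\ge0$ and $K\ge1$ be integers depending on $n$, with $K(m')^j\to\infty$. With probability at least $\Pp(Y_k\ge K)-o(1)$, the tree $\T^n$ has at least $\frac12K(m')^j$ vertices of height at least $k+j$.
\end{lemma}

\begin{proof}
\emph{Step 1: constructing $\G$ from $\TT$.} Go through the particles of generations $0,\dots,k$ in order of birth time, taking simultaneous particles in order of generation. Retain the root. Retain any other particle if its parent is retained and no previously retained particle occupies its site. A retained particle of generation less than $k$ gives its list of children to its site.

Let $I'$ be the set of sites of retained particles, and let $Y\subset I'$ be those of generation $k$. Give fresh independent lists to the sites of $Y\cup(V\setminus I')$. Whether a particle is retained is decided before its children are examined, so the resulting graph has the law of $\G$. Clean particles are retained, so $\#Y\ge Y_k$. Also $I'\subset I_\infty$, and every arc leaving a site of $I'\setminus Y$ ends in $I'$.

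\emph{Step 2: the sites of $Y$ have height at least $k$.} For $y\in I'$, let $t(y)$ and $g(y)$ be the birth time and generation of the particle retained at $y$. Then $t(y)\ge\sigma(y)$. For an arc of duration $t$ from $x\in I'\setminus Y$ to $y$, the construction gives $(t(y),g(y))\le(t(x)+t,g(x)+1)$ in the lexicographic order. Follow an ancestral line $o=y_0,y_1,\dots$ of $\T^n$ until its first visit $y_i$ to $Y$. By induction $(t(y_i),k)\le(\sigma(y_i),i)$, and hence $i\ge k$.

\emph{Step 3: the dangling forest.} Explore $\G$ from $Y$ by breadth-first search, entering only sites outside $I'$. The ancestral line of a site found at level $j\ge1$ has its last site of $I'$ in $Y$, and has at least $j$ arcs after that site. By Step 2, every site at level $j\ge0$ therefore has height at least $k+j$.

Set $s'=m'/R<s$, and let $D$ be the union of $I'$ and the sites found so far. As long as $P(x,V\setminus D)\ge s'$ for all $x$, each contact leads to a new site with conditional probability at least $s'$. Using extra randomness, we can keep it with conditional probability exactly $s'$, and only when it leads to a new site. Since $D\subset I_\infty$, Corollary~\ref{cor:balance}(i) shows that this condition fails with probability $o(1)$.

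On $\{\#Y\ge K\}$, outside an event of probability $o(1)$, the search thus contains a Bienaym\'e forest with $K$ roots, whose offspring law has mean $m'$ and finite variance. The size of its generation $j$ has mean $K(m')^j$ and variance at most $CK(m')^j$. Chebyshev's inequality completes the proof.
\end{proof}

\begin{corollary}\label{cor:lower}
Assume \eqref{eq:S}. Let $\beta\in[\gamma,\kappa)$ and $a>0$, and assume $\mathsf C(\theta(\beta),a)$. For every $\e>0$,
\[
\liminf_{n\to\infty}\Pp\big(N_n(a\beta-\e)\ge n^{a\phi(\beta)-\e}\big)\ge p .
\]
\end{corollary}

\begin{proof}
Let $\theta=\theta(\beta)$ and apply $\mathsf C(\theta,a)$ with a small $\e'>0$. In Lemma~\ref{lem:dangling}, take $K=\lfloor n^{a\gamma_\theta\Phi(\theta)-\e'}\rfloor$ and $j=\lfloor a(\beta-\gamma_\theta)L\rfloor$. If $m'$ is close enough to $m$, then $K(m')^j\ge n^{a\phi(\beta)-2\e'}$ by \eqref{eq:phi}. Since $k+j=a\beta L+O(1)$, the result follows by letting $\e'\to0$.
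\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix a small $\e>0$, set $t_1=(1+\e)T$, and let $\mathcal E$ be the event in Proposition~\ref{prop:sync}. Averaging over $x$ shows that $\#I_{t_1}\ge(1-s-\e)n$ on $\mathcal E$. On the other hand, $\#\T^n$ is stochastically smaller than $\#\TT$, so $\limsup\Pp(E_n)\le p$. Hence $\Pp(E_n)\to p$. Consequently, any event contained in $E_n$ with probability at least $p-o(1)$ holds with high probability given $E_n$. This applies to $\mathcal E$ and to the events of Corollary~\ref{cor:lower} with $\e<a\phi(\beta)$.

\emph{Typical vertices.} Averaging Corollary~\ref{cor:balance}(i) over $x$ gives $\#I_\infty\le(1-s+\e)n$ with high probability. This proves the first part of (i), and shows that on $\mathcal E$ at most $2\e n$ individuals are infected after $t_1$, with high probability. Fix $\eta>0$ and take $\e\le\e_0$ in Lemma~\ref{lem:first}(ii). The expected number of sites of $I_{t_1}$ whose height differs from $\gamma L$ by at least $\eta L$ is then $o(n)$. This proves (i).

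\emph{Upper bounds.} Let $\theta\in(\alpha,\theta_*)$. Since $e^{-\psi(\theta)}>m$, we may take $\e$ so small that $R(s+\e)\le e^{-\psi(\theta)}$. The ancestral line of a vertex of height $h$ is of one of two kinds. Either it has duration at most $t_1$, or it consists of a path with $k<h$ arcs and duration at most $t_1$, one more arc, and a path with $h-k-1$ arcs whose sites all lie outside $I_{t_1}$.

Condition on the lists of $I_{t_1}$, which determine $\mathcal E$. On $\mathcal E$, the expected number of self-avoiding paths with $j$ arcs that start at a given site and stay outside $I_{t_1}$ is at most $(R(s+\e))^j$. By \eqref{eq:chernoff}, the expected number of vertices of height $h$, counted on $\mathcal E$, is therefore at most
\[
\mu^{*h}[0,t_1]+R\sum_{k<h}\mu^{*k}[0,t_1]\,e^{-(h-k-1)\psi(\theta)}\le C(h+1)e^{\theta t_1-h\psi(\theta)}.
\]
Summing over $h\ge\beta L$ gives
\[
\E\big[N_n(\beta)\ind_{\mathcal E}\big]\le n^{(1+\e)\theta/\alpha-\beta\psi(\theta)+o(1)}.
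\]
The exponent can be made arbitrarily close to $\phi(\beta)$. Markov's inequality gives the upper bound in (ii). As $\phi(\beta)<0$ for $\beta>\kappa$, it also gives the upper bound in (iii).

\emph{Lower bounds.} By Proposition~\ref{prop:clean}, Corollary~\ref{cor:lower} applies to every $\beta\in[\gamma,\kappa)$ and $a<1$. Let $a\uparrow1$, and use the continuity of $\phi$ and the monotonicity of $N_n$. This gives the lower bound in (ii), which implies the lower bound in (iii).
\end{proof}

Theorem~\ref{thm:graphs} follows from Theorem~\ref{thm:main} and Lemma~\ref{lem:kernel}, because the height is at most $\sqrt L$ outside $E_n$.

\section{The early stages via fast paths}\label{sec:early}

\subsection{Fast particles: proof of Proposition~\ref{prop:clean}}\label{ssec:fast}

The construction in this subsection will be used again in Section~\ref{sec:sharp}. Fix $\theta\in[\alpha,\theta_*]$ with $\Phi(\theta)>0$, and $\eta>0$ with $2\theta\eta<\Phi(\theta)$. Let $u,\ell,M,\omega$ be as in Lemma~\ref{lem:blocks}, so that $\omega>1$. Given an integer $g$, a particle of generation $k\in g+\ell\mathbb Z_+$ is \emph{fast} if the first $g$ contacts on its ancestral line are short and the remaining ones form an admissible path. Let $Z_k$ be the number of such particles. It does not depend on the sites, and its law does not depend on $n$.

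\begin{lemma}\label{lem:fast}
For every $\e>0$, one can choose $M$ and $g$ so that $\E[Z_k]\le C\omega^k$ and
\[
\Pp\big(Z_k\ge c\,\omega^k\text{ for all }k\in g+\ell\mathbb Z_+\big)\ge p-\e .
\]
\end{lemma}

\begin{proof}
The sequence $(Z_{g+i\ell})_{i\ge0}$ is a Bienaym\'e process with bounded offspring of mean $\omega^\ell>1$. Choose $M$ so large that the process of short contacts is supercritical and survives with probability greater than $p-\e$. On this event $Z_g\to\infty$ as $g\to\infty$. So, for large $g$, the fast particles survive with probability greater than $p-\e$. On survival, $Z_k/\omega^k$ has a positive limit by the Kesten--Stigum theorem \cite[Chapter~I]{AN}.
\end{proof}

Let $v$ be a particle with ancestors $v_0,\dots,v_k=v$. For $i<j\le k$, an \emph{$(i,j)$-rival} is a particle born no later than $v_j$ whose last common ancestor with $v_j$ is $v_i$. The particle $v$ is clean unless, for some $i<j$, an $(i,j)$-rival occupies the site of $v_j$.

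Condition on the contact times of $v_0,\dots,v_{k-1}$, and suppose that $v$ is fast. Then $t(v_j)-t(v_i)\le u(j-i)+C$. An $(i,j)$-rival is either $v_i$, or lies $h\ge0$ generations below one of the at most $M$ siblings of $v_{i+1}$. The subtrees of these siblings are not affected by the conditioning. Hence the expected number of $(i,j)$-rivals is at most
\begin{equation}\label{eq:rivals}
1+M\sum_{h\ge0}\mu^{*h}[0,u(j-i)+C].
\end{equation}
Given the genealogy, the birth times and the sites of $v_i$ and of a rival, the site of $v_j$ is obtained from that of $v_i$ by $j-i$ steps of the walk. So each rival occupies the site of $v_j$ with conditional probability at most $\max_{x,y}P^{j-i}(x,y)$.

\begin{proof}[Proof of Proposition~\ref{prop:clean}]
Take $k\in g+\ell\mathbb Z_+$ with $k=a\gamma_\theta L+O(1)$. We have $\alpha\psi'(\theta)\le1/\gamma<1/\tau$ and $\alpha\psi'(\theta)\gamma_\theta=1$. So, for small $\eta$ and for $\alpha'>\alpha$ close to $\alpha$,
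\[
\alpha'u<1/\tau\qquad\text{and}\qquad\alpha'uk\le(1-c)L .
\]
By \eqref{eq:rivals}, Lemma~\ref{lem:first}(i) and \eqref{eq:Ma}, a fast particle fails to be clean with conditional probability at most
\[
C\sum_{0\le i<j\le k}e^{\alpha'u(j-i)}\Big(\delta e^{-(j-i)/\tau}+\frac Cn\Big)\le Ck\delta+Ck^2n^{-c}=o(1).
\]
The expected number of fast particles that are not clean is thus $o(\omega^k)$. By Lemma~\ref{lem:fast}, $Y_k\ge c\,\omega^k$ with probability at least $p-\e-o(1)$. Since $\log\omega\ge\Phi(\theta)-2\theta\eta$ and $\eta$ is arbitrarily small, $\mathsf C(\theta,a)$ holds.
\end{proof}

\subsection{Connecting two small sets}

We use the following form of Suen's inequality, due to Janson \cite[Theorem~3]{Jan}. Let $(\mathcal A_a)$ be a finite family of events with a dependency graph $\sim$. This means that any two disjoint subfamilies with no edge between them are independent. Set
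\[
\Sigma=\sum_a\Pp(\mathcal A_a),\qquad\Delta=\sum_{\{a,b\}:\,a\sim b}\Pp(\mathcal A_a\cap\mathcal A_b),\qquad\Delta_*=\max_a\sum_{b\sim a}\Pp(\mathcal A_b).
\]
Then
\begin{equation}\label{eq:suen}
\Pp(\text{no }\mathcal A_a\text{ occurs})\le\exp\Big(-\min\Big(\frac{\Sigma^2}{8\Delta},\frac{\Sigma}{6\Delta_*},\frac\Sigma2\Big)\Big).
\end{equation}

Set $r:=\lfloor\sqrt{L/\delta}\rfloor$. Then $r/L\to\infty$, $r\delta\to0$ and $r\le L^{3/2}$.

\begin{proposition}\label{prop:connect}
Assume $\Mix$ with $\tau<\gamma$, and fix $\e,C_1>0$. There is $c>0$ such that the following holds for large $n$. Let $F,B,U\subset V$ be disjoint, with $\#F=\#B=r$ and $\#U\le C_1r$. With probability at least $1-e^{-cr}$, the graph $\G$ contains a path from $F$ to $B$ that avoids $U$ and has duration at most $(1+\e)T$.
\end{proposition}

\begin{proof}
Apply Lemma~\ref{lem:blocks} with $\theta=\alpha$, noting that $\Phi(\alpha)=1/\gamma$. Let $k=(1+\e/2)\gamma L+O(1)$ be a multiple of $\ell$. If $\eta$ is small enough, then
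\[
uk\le(1+\e)T,\qquad1<\omega<e^{1/\tau},\qquad\omega^k\ge n^{1+c},\qquad k\ge(1+c)\tau L .
\]
Write $\varrho_h:=\delta e^{-h/\tau}+C/n$ for the bound in \eqref{eq:Ma}. Call an integer $h\ge0$ \emph{small} if $h\le\tau L$, and \emph{large} otherwise. For large $h$ we have $\varrho_h\le C/n$. The above inequalities and $\delta\ge L^{-2}$ give
\begin{equation}\label{eq:sums}
\sum_{h=1}^k\varrho_h\le C\delta,\qquad\sum_{1\le h\le\tau L}\omega^h\varrho_h\le C\delta,\qquad\sum_{h=1}^{k-1}\varrho_h\varrho_{k-h}\le\frac{C\delta}n .
\end{equation}

\emph{Step 1: a family of routes.} Set
\[
Q(x):=\sum_{0\le h\le\tau L}\big(P^h(F,x)+P^h(x,B)\big).
\]
For $h\ge1$, the functions $P^h(F,\cdot)$ and $P^h(\cdot,B)$ have sum $r$ and are bounded by $r\varrho_h$. Since $r\delta\to0$, it follows that
\[
\|Q\|_1\le CrL,\qquad\|Q\|_2\le2\sqrt r+2r\sum_{1\le h\le\tau L}\sqrt{\varrho_h}\le C\sqrt r .
\]
We claim that, for every site $x$,
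\begin{equation}\label{eq:bridge}
\sum_{j=0}^kP^j(F,x)P^{k-j}(x,B)\le\frac{Cr}n\,Q(x)+n^{-1-c}.
\end{equation}
Indeed, the terms in which exactly one of $j$ and $k-j$ is large contribute at most $CrQ(x)/n$. If both are small, then both are positive and $\varrho_j\varrho_{k-j}\le Ce^{-k/\tau}\le Cn^{-1-c}$. If both are large, then $\varrho_j\varrho_{k-j}\le C/n^2$. Powers of $L$ are absorbed by decreasing $c$.

Give a sequence $\pi=(\pi_0,\dots,\pi_k)$, with $\pi_0\in F$ and $\pi_k\in B$, the weight $P(\pi)=\prod_jP(\pi_{j-1},\pi_j)$. By \eqref{eq:Mb}, the total weight is at least $r^2/(Cn)$. We discard three kinds of sequences.
\begin{itemize}
\item Those that visit $F\cup B\cup U$ at an intermediate step. Their weight is at most $(C_1+2)r^3\sum_h\varrho_h\varrho_{k-h}=o(r^2/n)$.
\item Those that are not self-avoiding. Erasing a loop of length $h\in[1,k-1]$ shows that their weight is at most $k\sum_h\varrho_hP^{k-h}(F,B)\le kr^2\sum_h\varrho_h\varrho_{k-h}=o(r^2/n)$.
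\item Those with $Q(\pi):=\sum_jQ(\pi_j)>C_2$. By \eqref{eq:bridge},
\[
\sum_\pi P(\pi)Q(\pi)\le\frac{Cr}n\|Q\|_2^2+n^{-1-c}\|Q\|_1\le\frac{Cr^2}n .
\]
So they carry at most half of the total weight if the constant $C_2$ is large enough.
\end{itemize}
The remaining sequences, which we call \emph{routes}, have total weight at least $cr^2/n$.

\emph{Step 2: the events.} Let $a=(\pi,\mathbf i)$, where $\pi$ is a route and $\mathbf i\in\{1,\dots,M\}^k$. Let $\mathcal A_a$ be the event that, for each $0\le j<k$, contact number $i_j$ of $\pi_j$ exists and has target $\pi_{j+1}$, and that these $k$ arcs form an admissible path. Each such event provides a path as in the statement, and $\sum_{\mathbf i}\Pp(\mathcal A_{(\pi,\mathbf i)})=\omega^kP(\pi)$. Thus
\[
\Sigma\ge cr\Lambda,\qquad\text{where}\quad\Lambda:=\frac{r\omega^k}n\ge n^c .
\]
Declaring two distinct indices adjacent when their routes share a site defines a dependency graph. Summing \eqref{eq:bridge} over the sites of a route $\pi$, and using $Q(\pi)\le C_2$, gives $\Delta_*\le C\Lambda$. It remains to prove that
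\begin{equation}\label{eq:cond}
\sum_{b\sim a}\Pp(\mathcal A_b\mid\mathcal A_a)\le C\Lambda
\end{equation}
whenever $\Pp(\mathcal A_a)>0$. Indeed, \eqref{eq:cond} gives $\Delta\le C\Lambda\Sigma$, and the proposition then follows from \eqref{eq:suen}.

\emph{Step 3: cutting an intersecting route.} Fix $a=(\pi,\mathbf i)$ and let $b=(\pi',\mathbf i')\sim a$. Cut $\pi'$ at each of its visits to $\pi$. This gives an initial piece from $F$ to $\pi$, some middle pieces from $\pi$ to $\pi$, and a final piece from $\pi$ to $B$. The initial and final pieces may have length $0$. A middle piece is \emph{shared} if it is one of the $k$ contacts specified by $a$, and is an \emph{excursion} otherwise.

Conditioning on $\mathcal A_a$ does not affect the lists of the sites outside $\pi$. The targets of the unspecified contacts of the sites of $\pi$ also remain independent, with their original laws. We keep the constraint on the duration of a block of $\pi'$ only when all the arcs of that block leave sites outside $\pi$. Such a block lies within one piece, and at most $2\ell$ arcs of each piece are not covered by such blocks. Summing over contact numbers gives a factor $\omega^\ell$ for each such block, and a factor at most $M$ for each uncovered arc that is not shared.

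Now sum over the interior sites as well. The left-hand side of \eqref{eq:cond} is bounded by a sum, over the endpoints and lengths of the pieces, of a product with one factor per piece. A shared piece has factor $1$. Any other piece, going from $x$ to $y$ in $h$ steps, has factor $C\omega^hP^h(x,y)$. The lengths add up to $k$.

\emph{Step 4: all pieces have small length.} By \eqref{eq:sums}, the factors of the excursions of small length that start at a given site sum to at most $C(k+1)\delta=o(1)$. At most one shared piece starts there. There are at most $k$ middle pieces, so they contribute at most $\sum_{j\le k}(1+o(1))^j=n^{o(1)}$. The initial and final pieces each contribute at most $C(k+1)(1+r\delta)$. The total is $n^{o(1)}$, which is less than $\Lambda$.

\emph{Step 5: some piece has large length.} Factor out $\omega^k$. A shared piece now has factor $\omega^{-1}$, and any other piece has factor $CP^h(x,y)$. Distinguish the first piece of large length. Its length is determined by those of the other pieces, and its factor is at most $C/n$. We sum freely over the lengths of the other pieces.

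Each other middle piece then contributes an entry of the matrix, indexed by the sites of $\pi$,
\[
K(x,y):=\omega^{-1}\ind\{y\text{ follows }x\text{ in }\pi\}+C\sum_{h=1}^kP^h(x,y).
\]
By \eqref{eq:sums}, its row and column sums are at most $\omega^{-1}+o(1)$. Hence $\sum_{j\ge0}K^j$ has bounded row and column sums. An initial or final piece that is not distinguished, summed over its length and its endpoints, contributes at most $C(Q(\pi)+k^2r/n)\le C$.

If the distinguished piece is the initial one, there are $r$ choices for its starting site. Otherwise, everything that precedes it, summed over its starting site, contributes at most $C$. The same holds for what follows it. Since it cannot be both initial and final, the total is at most
\[
\omega^k\cdot\frac Cn\cdot(2Cr+C^2)\le C\Lambda .
\]
This proves \eqref{eq:cond}.
\end{proof}

\subsection{Reaching every neighbourhood: proof of Proposition~\ref{prop:sync}}

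\begin{proof}[Proof of Proposition~\ref{prop:sync}]
Fix $\e'>0$. We first look for $r$ infected sites whose lists have not been examined. Consider the Bienaym\'e process of short contacts, each kept independently with probability $1-\eta$. For large $M$ and small $\eta$, it is supercritical and survives with probability greater than $p-\e'$. By the Kesten--Stigum theorem, there is $C_1$ such that the following holds with probability greater than $p-\e'$, for all large $n$. The first generation with at least $r$ individuals has index at most $C_1\log r$, and there are at most $C_1r$ individuals up to and including that generation.

Explore $\G$ from $o$ along short contacts, generation by generation. While at most $C_1r$ sites have been kept, each contact leads to a new site with conditional probability at least $1-C_1r\delta\ge1-\eta$. By thinning, as in the proof of Lemma~\ref{lem:dangling}, we can embed the above process in $\G$. So, with probability greater than $p-\e'$, we find disjoint sets $U$ and $F$ such that $\#U\le C_1r$ and $\#F=r$. All their sites are infected by time $MC_1\log r=o(L)$, and only the lists of $U$ have been examined. From now on we condition on such an outcome.

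Set $t=(1+\e/2)T$ and fix $y\in V$. Sample $2r$ independent sites from the probability distribution $P(\cdot,y)$, independently of $\G$. The probability that fewer than $r$ of them are distinct is at most $4^r(2r\delta)^r$. If the sample meets $F\cup U$, it meets $I_t$. Otherwise, if it contains a set $B$ of $r$ distinct sites, we apply Proposition~\ref{prop:connect} with $\e/4$. The event in that proposition does not depend on the lists of $U$, and it implies that $B$ meets $I_t$. Therefore
\[
\E\big[(1-P(I_t,y))^{2r}\big]=\Pp(\text{the sample avoids }I_t)\le2e^{-cr}.
\]
For $c_0>0$ small enough, Markov's inequality gives
\[
\Pp\big(P(I_t,y)<c_0\big)\le2e^{-cr}(1-c_0)^{-2r}\le2e^{-cr/2}=o(1/n).
\]
By a union bound, and after removing the conditioning, $\min_yP(I_t,y)\ge c_0$ with probability at least $p-\e'-o(1)$. We conclude by Corollary~\ref{cor:balance}(ii), since $\e'$ is arbitrary.
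\end{proof}

\section{A network that mixes too late}\label{sec:sharp}

We now prove Theorem~\ref{thm:sharp}. The network is a well-mixed core with a long directed loop attached to it. The end of the loop is out of reach of the typical generations, so it remains susceptible after time $T$, and fast chains can keep growing there.

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
Since $\mu$ is not concentrated at one point, $\psi$ is strictly concave and $\gamma_{\theta_*}>\gamma$. Choose $\eta_0\in(0,\gamma/10)$ such that $\gamma+5\eta_0<\min(\tau,\gamma_{\theta_*},\kappa)$. Set
\[
b:=\lfloor(\gamma/2+2\eta_0)L\rfloor,\qquad n_0:=\lfloor n/L^3\rfloor .
\]
Split $V$ into layers $V_1,\dots,V_b$ of size $n_0$ and a core $V_0$. From $V_l$ with $1\le l<b$, the walk moves to $V_{l+1}$. From $V_b$ it moves to $V_0$. From $V_0$ it moves to $V_1$ with probability $n_0/\#V_0$, and otherwise stays in $V_0$. In every case the new site is uniform in its part. This matrix is doubly stochastic, with entries at most $1/n_0$. We take $o\in V_1$.

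\emph{Step 1: mixing.} From any site of a layer, the walk is uniform on $V_0$ at some deterministic time at most $b$. From a site of $V_0$, it evolves as if started uniformly on $V_0$. In both cases its law is bounded by $2/n$ at all times $k\ge b$. At such times it lies in $V_0$ with probability at least $1-2bn_0/n\ge1/2$. Applying this at time $k-l$ for a target in $V_l$, we get $P^k(x,y)\ge1/(2n)$ for all $k\ge2b$. For $1\le k\le2b$, we have $P^k(x,y)\le1/n_0\le L^{-2}e^{-k/\tau}$, because $2b\le(\tau-\eta_0)L$. Hence $\Mix$ holds with $\delta=L^{-2}$.

Let $\e_0$ be given by Lemma~\ref{lem:first}(ii) for $\eta_0$. Set $\e_1:=\frac14\min(\e_0,\eta_0\alpha\psi'(\theta_*))$ and $a:=1+\e_1$. Choose $\beta\in(\gamma+5\eta_0,\kappa)$ with $a\beta>\kappa$, and let $\theta=\theta(\beta)$. By Corollary~\ref{cor:lower}, it suffices to prove $\mathsf C(\theta,a)$.

We use the fast particles of Section~\ref{ssec:fast}. Let $k\in g+\ell\mathbb Z_+$ satisfy $k=a\gamma_\theta L+O(1)$. For small $\eta$,
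\begin{equation}\label{eq:times}
uk\le(1+2\e_1)T\qquad\text{and}\qquad u(k-\eta_0L)\le(1-2\e_1)T .
\end{equation}
Set $k_1:=k-\ell\lfloor(b-1)/\ell\rfloor$. By \eqref{eq:phi}, $\gamma_\theta>\gamma+5\eta_0$, so $k_1>b$ for large $n$. Call a fast particle of generation $k$ \emph{late} if its ancestor $v_{k_1}$ lies in $V_1$. In that case $v_j$ lies in $V_{j-k_1+1}$ for $k_1\le j\le k$.

\emph{Step 2: there are many late particles.} With probability at least $p-\e$, we have $Z_{k_1}\ge c\,\omega^{k_1}$. Condition on the genealogy and birth times up to generation $k_1$. By Step 1, the parent of each of these particles lies outside $V_0$ with probability $o(1)$. So, with high probability, at least half of them have their parent in $V_0$. Given the sites of the parents, those particles fall in $V_1$ independently, each with probability at least $L^{-3}/2$. Thus at least $c\,\omega^{k_1}L^{-3}$ of them do so, with high probability.

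Their numbers of fast descendants in generation $k$ are independent, with mean $\omega^{k-k_1}$ and variance at most $C\omega^{2(k-k_1)}$. By Chebyshev's inequality, there are at least $c\,\omega^kL^{-3}$ late particles with probability at least $p-\e-o(1)$.

\emph{Step 3: almost all of them are clean.} Consider a late particle and a pair $i<j$. If $j-i\le k-\eta_0L$, then \eqref{eq:rivals}, \eqref{eq:times} and Lemma~\ref{lem:first}(i) bound the expected number of $(i,j)$-rivals by $n^{1-c}$.

Otherwise $i<\eta_0L$ and $j>k-\eta_0L$, so $v_j$ lies in a layer $V_l$ with $l\ge b-\eta_0L-O(1)$. Since $o\in V_1$, a particle in $V_l$ has generation $l-1$ or at least $b+l$. Only the rivals of these generations can occupy the site of $v_j$. For them, the index $h$ in \eqref{eq:rivals} satisfies
\[
h\le b\le(\gamma-\eta_0)L\qquad\text{or}\qquad h\ge2b-2\eta_0L-O(1)\ge(\gamma+\eta_0)L .
\]
By \eqref{eq:times} and Lemma~\ref{lem:first}(ii), their expected number is again at most $n^{1-c}$.

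For a fast particle, we bound the probability of being late and not clean by dropping the requirement of being late and keeping only the rivals just counted. Each of them occupies the site of $v_j$ with probability at most $1/n_0$. So the expected number of late particles that are not clean is at most
\[
C\omega^kk^2\,\frac{n^{1-c}}{n_0}=o(\omega^kL^{-3}).
\]
With Step 2, this gives $Y_k\ge c\,\omega^kL^{-3}$ with probability at least $p-\e-o(1)$. As $\eta$ is arbitrarily small, $\mathsf C(\theta,a)$ holds.
\end{proof}

\section{Appendix: bounds on the random walk}\label{sec:appendix}

\begin{lemma}\label{lem:kernel}
Assume that $P$ is symmetric, that $\max_{x,y}P(x,y)=o(1/L)$ and that $\tmix\le\tau_0L$. Then $\Mix$ holds for every $\tau>\tau_0$.
\end{lemma}

\begin{proof}
Let $\delta'$ be the maximum of $L^{-2}$ and $\max_{x,y}P(x,y)$, and let $K$ be the least even integer with $K\ge\tau_0L$. The quantities $\max_{x,y}P^k(x,y)$ and $\max_{x,y}|nP^k(x,y)-1|$ are nonincreasing in $k$. Hence $1/(2n)\le P^k(x,y)\le2/n$ for $k\ge K$.

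By the spectral theorem, $P^k(x,x)$ is the $k$-th moment of a probability measure on $[-1,1]$. Let $k\in[2,K]$ be even and put $w=(k-2)/(K-2)$. H\"older's inequality gives
\[
P^k(x,x)\le(\delta')^{1-w}(2/n)^w\le\delta'(2L^2/n)^w\le\delta'e^{-(k-2)/\tau}
\]
for large $n$. By the Cauchy--Schwarz inequality, the same bound holds for $P^k(x,y)$. Odd values of $k$ follow by monotonicity, so \eqref{eq:Ma} holds with $\delta_n=e^{3/\tau}\delta'$.
\end{proof}

We finish with the examples of the introduction. On a $d$-regular graph whose nontrivial eigenvalues have modulus at most $\rho$, the rows of $P$ have Euclidean norm $d^{-1/2}$. Therefore
\[
|P^k(x,y)-1/n|\le\frac{\rho^{k-2}}d\quad(k\ge3),\qquad\text{and}\qquad\tmix\le3+\frac{\log(2n/d)}{\log(1/\rho)} .
\]
This covers the case $\rho<e^{-1/\gamma}$, and also the case where $d\ge cn$ and $\rho<1$ is fixed.

For the Hamming graph $K_N^D$, with $D$ fixed and $n=N^D$, the eigenvalues are $1-\frac{jN}{D(N-1)}$ with multiplicities $\binom Dj(N-1)^j$, for $0\le j\le D$. For large $N$ the $j$-th eigenvalue has modulus at most $e^{-j/D}$. By transitivity,
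\[
|nP^k(x,y)-1|\le(1+Ne^{-k/D})^D-1 .
\]
Hence $\tmix\le(1+o(1))\log n$. In the Markovian model $\gamma>1$, so Theorem~\ref{thm:graphs} applies for every $\lambda>1$ and every $D$.

\begin{thebibliography}{99}\small
\bibitem{ABL} L. Addario-Berry, N. Broutin and G. Lugosi. The longest minimum-weight path in a complete graph. \emph{Combin. Probab. Comput.} 19 (2010), 1--19.
\bibitem{AN} K. B. Athreya and P. E. Ney. \emph{Branching Processes}. Springer, 1972.
\bibitem{BD} F. Ball and P. Donnelly. Strong approximations for epidemic models. \emph{Stochastic Process. Appl.} 55 (1995), 1--21.
\bibitem{BR} A. D. Barbour and G. Reinert. Approximating the epidemic curve. \emph{Electron. J. Probab.} 18 (2013), no.~54.
\bibitem{BBKK} \'E. Bellin, A. Blanc-Renaudie, E. Kammerer and I. Kortchemski. Uniform attachment with freezing. arXiv:2308.00493.
\bibitem{Big} J. D. Biggins. Chernoff's theorem in the branching random walk. \emph{J. Appl. Probab.} 14 (1977), 630--636.
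\bibitem{DK} S. Diskin and M. Krivelevich. Expansion in supercritical random subgraphs of expanders and its consequences. arXiv:2205.04852.
\bibitem{FR} D. Fernholz and V. Ramachandran. The diameter of sparse random graphs. \emph{Random Structures Algorithms} 31 (2007), 482--516.
\bibitem{Jan} S. Janson. New versions of Suen's correlation inequality. \emph{Random Structures Algorithms} 13 (1998), 467--483.
\bibitem{KKS} E. Kammerer, I. Kortchemski and D. S\'enizergues. The height of the infection tree. arXiv:2504.03526.
\bibitem{Kel} D. Keliger. Markov processes on quasi-random graphs. arXiv:2105.13446.
\bibitem{Kin} J. F. C. Kingman. The first birth problem for an age-dependent branching process. \emph{Ann. Probab.} 3 (1975), 790--801.
\bibitem{Pit} B. Pittel. Note on the heights of random recursive trees and random $m$-ary search trees. \emph{Random Structures Algorithms} 5 (1994), 337--347.
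\bibitem{RW} O. Riordan and N. Wormald. The diameter of sparse random graphs. \emph{Combin. Probab. Comput.} 19 (2010), 835--926.
\bibitem{Sel} T. Sellke. On the asymptotic distribution of the size of a stochastic epidemic. \emph{J. Appl. Probab.} 20 (1983), 390--394.
\end{thebibliography}

\end{document}
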